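\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\J{\mathcal{J}}
\newcommand\K{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\M{\mathcal{M}}
\newcommand\R{\mathcal{R}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\Sub{\mathscr{S}}
\newcommand\pr{\mathrm{P}}
\newcommand\unit{\mathbf{1}}

\begin{document}
\title{\Large\bfseries The Jordan--H\"older Theorem for Arveson Systems --- Random Sets as Composition Factors}
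\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every Arveson system, of any type, two finite chains of subsystems with the same ends have equivalent refinements. A system of finite depth therefore has a well defined length, which extends the index of type I systems, and well defined composition factors: one minimal system and a list of simple measure types of random sets. All such data occur. A system of length $n$ has at most $2^n$ nonzero subsystems up to isomorphism. Two subsystems whose projections do not commute give rise to a continuum of subsystems. We use this to determine all finite lattices of subsystems of nonzero Arveson systems: they are exactly the finite distributive lattices with one atom. As an application, we answer a question of Liebscher about isomorphic subsystems.
\end{abstract}

\section{Introduction}

\textsc{Arveson} \cite{Arv89} turned the classification of $E_0$-semigroups up to cocycle conjugacy into the classification of measurable families $\E=(\E_t)_{t\ge0}$ of separable Hilbert spaces with associative identifications
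\[
\E_s\otimes\E_t=\E_{s+t},
\]
now called \emph{Arveson systems}. He showed that the systems of type I are the Fock systems $(\Gamma(L^2([0,t],K)))_{t\ge0}$, and that the index $\dim K$ classifies them.

Two invariants have been central beyond type I. The first is the lattice $\Sub(\E)$ of subsystems of $\E$. It goes back to \textsc{Powers} and \textsc{Bhat} \cite{Bha01}, who studied it as the ordered set of endomorphism semigroups dominated by an $E_0$-semigroup. The second is due to \textsc{Tsirelson} \cite{Tsi00} and \textsc{Liebscher} \cite{Lie09}. It attaches to an inclusion $0\ne\G\subseteq\cH$ the measure type $\M(\G,\cH)$ of a random closed set, the set of times at which a vector of $\cH$ leaves $\G$. Random sets are also a rich source of examples, see \cite{Flo26} for recent ones of type III.

The lattice has been computed for type I \cite{Bha01,Lie09,Wil10}, where its nonzero elements correspond to the closed affine subspaces of $K$. It has been studied for certain boundary weight examples in \cite{Pow04,JMP12}. In \cite{Lie14}, \textsc{Liebscher} examined it for products of the systems of Bessel zeros. He used its depth to tell spatial products from tensor products, and asked whether two different isomorphic subsystems always come with a continuum of further copies. This leaves open what such lattices look like in general. Do all maximal chains have the same length? Do the random sets met along a maximal chain depend on the chain? Which finite lattices occur? Dedekind's theorem on modular lattices gives no answer, because $\Sub(\E)$ is not modular even in type $\mathrm{I}_2$.

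We settle these questions without any assumption on units or type. The main result is a refinement theorem of Schreier type for all Arveson systems (Theorem~\ref{th:schreier}). It implies a Jordan--H\"older theorem (Theorem~\ref{th:JH}): if
\[
0\subsetneq\E^0\subsetneq\E^1\subsetneq\dots\subsetneq\E^n=\E
\]
is a maximal chain, then the number $n$, the isomorphism class of $\E^0$ and the unordered list of the measure types $\M(\E^{i-1},\E^i)$ depend on $\E$ only. In type I, $n$ is the index and each of these measure types is Poisson. In general, each is Poisson or belongs to a primitive random set system in the sense of \cite{Lie14}. These invariants obey no further constraint (Theorem~\ref{th:range}). Moreover, $\E$ has at most $2^n$ nonzero subsystems up to isomorphism, although it may have uncountably many subsystems (Theorem~\ref{th:2n}).

Next, $\Sub(\E)$ is distributive exactly when the projections onto all subsystems commute, and otherwise it contains a continuum of isomorphic subsystems (Theorem~\ref{th:dichotomy}). This leads to the complete list of finite lattices (Theorem~\ref{th:finite}). The answer to Liebscher's question is yes for subsystems in generic position and no in general. The counterexample, Example~\ref{ex:square}, also corrects \cite[Theorem 9.4]{Lie14}.

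The method is to replace the intersection of two subsystems by the projection of one onto the other, and to carry the geometry of two subspaces \cite{Hal69} over to product systems. We borrow the uniqueness argument for amalgamated products from \cite{BM10} and the cluster of a subsystem from \cite{Lie09,BLM18}. The construction in section~\ref{sec:construction} is a Hilbert space version of the hole filling procedure of \cite{Lie09}.

\section{Subsystems and their projections}

We admit the zero system $0$ and the trivial system $(\mathbb C)_{t\ge0}$. An \emph{isomorphism} is a family of unitaries with $\theta_{s+t}=\theta_s\otimes\theta_t$. As in \cite{Lie14} we do not ask it to be measurable. By \cite[section 7]{Lie09} this does not change the isomorphism classes.

Fix an Arveson system $\E$. A \emph{subsystem} $\G$ is a family of closed subspaces $\G_t\subseteq\E_t$ whose projections satisfy $\pr^\G_{s+t}=\pr^\G_s\otimes\pr^\G_t$. It is again an Arveson system. If $\G\subsetneq\cH$, then $\G_t\ne\cH_t$ for every $t>0$. A normalised unit $u$ is identified with the subsystem $\mathbb Cu$. The subsystems form a complete lattice $\Sub(\E)$ \cite[Theorem 5.7]{Lie09}, whose intervals we write as $[\G,\cH]$. The meet is the fibrewise intersection, and
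\begin{equation}\label{eq:join}
(\cH\vee\K)_t=\overline{\operatorname{span}}\bigl\{\mathcal X^1_{t_1}\otimes\dots\otimes\mathcal X^n_{t_n}:\ t_1+\dots+t_n=t,\ \mathcal X^i\in\{\cH,\K\}\bigr\}.
\end{equation}
The span belonging to a fixed partition grows when the partition is refined.

For $I=[r,s]\subseteq[0,t]$ and $a\in\B(\E_{s-r})$ put $a_I=\unit_{\E_r}\otimes a\otimes\unit_{\E_{t-s}}$. For $a=\pr^\G_{s-r}$ we write $\pr^\G_I$. We need two continuity properties.
\begin{itemize}
\item[(C1)] If $\G\ne0$, then $\pr^\G_I$ is strongly continuous in the end points of $I$ and tends to $\unit$ as $|I|\to0$ \cite[Proposition 3.18]{Lie09}.
\item[(C2)] The operators $a_I$ with $I\subset(0,t)$ generate $\B(\E_t)$.
\end{itemize}
For (C2), recall that the cyclic shifts of $\E_t$ form a strongly continuous group \cite[Theorem 7.7]{Lie09}. Hence an operator on either half of $[0,t]$ is a strong limit of its translates into the interior.

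\begin{definition}
For $\cH,\K\in\Sub(\E)$ put $\cH[\K]_t=\overline{\pr^\cH_t\K_t}$. We say that $\cH$ and $\K$ \emph{commute} if $\pr^\cH_t$ and $\pr^\K_t$ commute for all $t$. They are in \emph{generic position} if $\cH[\K]=\cH$ and $\K[\cH]=\K$.
\end{definition}

Nested subsystems commute. If $\cH$ and $\K$ commute, so do all the projections $\pr^\cH_I$ and $\pr^\K_{I'}$.

\begin{proposition}\label{prop:rules}
Let $\cH,\K,\cL\in\Sub(\E)$.
\begin{itemize}
\item[(a)] $\cH[\K]$ is a subsystem of $\cH$, nonzero if $\cH,\K\ne0$. Further, $\cH[\K\vee\cL]=\cH[\K]\vee\cH[\cL]$.
\item[(b)] $\cH$ and $\K$ commute if and only if $\cH[\K]\subseteq\K$. In that case $\cH[\K]=\cH\wedge\K$.
\item[(c)] If $\cH$ commutes with $\K$ and $\cL$, then it commutes with $\K\vee\cL$, and $\cH\wedge(\K\vee\cL)=(\cH\wedge\K)\vee(\cH\wedge\cL)$.
\item[(d)] $\cH[\K[\cH]]=\cH[\K]$, and $\cH[\K]$ and $\K[\cH]$ are in generic position.
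\end{itemize}
\end{proposition}

\begin{proof}
Since $\pr^\cH$ is multiplicative, $\cH[\K]$ is a subsystem, and \eqref{eq:join} gives the formula in (a). If $\cH,\K\neq0$, then $\pr^\cH_I\pr^\K_I\ne0$ for short $I$ by (C1).

Two projections commute exactly when one of them leaves the range of the other invariant. This is (b), and (c) follows from (a) and (b).

For $T=\pr^\K_t\pr^\cH_t$, the ranges of $T^*T$ and $T^*$ have the same closure. This gives the formula in (d). On $\K_t$ the projection onto $\cH[\K]_t$ agrees with $\pr^\cH_t$, so it maps $\K[\cH]_t$ onto a dense subspace of $\cH[\K]_t$. By symmetry, (d) follows.
\end{proof}

Part (c) is an analogue of the Foulis--Holland rule for orthomodular lattices. The next two propositions treat the generic and the commuting situation.

\begin{proposition}\label{prop:reflection}
For $\cH,\K\in\Sub(\E)$ there is an automorphism of $\cH[\K]\vee\K[\cH]$ which exchanges $\cH[\K]$ and $\K[\cH]$ and fixes every vector of $\cH\wedge\K$. In particular, subsystems in generic position are isomorphic.
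\end{proposition}

\begin{proof}
Let $T_t=\pr^\K_t\pr^\cH_t$ have the polar decomposition $V_t|T_t|$. By uniqueness, $V_{s+t}=V_s\otimes V_t$. So $V$ restricts to an isomorphism from $\cH[\K]$ onto $\K[\cH]$, and it is the identity on $\cH\wedge\K$. For $x,y\in\cH[\K]_t$,
\[
\langle x,V_ty\rangle=\langle T_tx,V_ty\rangle=\langle|T_t|x,y\rangle .
\]
Let $\iota^{+},\iota^{-}:\cH[\K]\to\E$ be the inclusion and $V$. We have just seen that $(\iota^+_t)^*\iota^-_t$ is selfadjoint. Hence $(\iota^\varepsilon_t)^*\iota^\delta_t=(\iota^{-\varepsilon}_t)^*\iota^{-\delta}_t$ for all signs $\varepsilon,\delta$.

For a partition $(t_1,\dots,t_n)$ of $t$ and $\varepsilon\in\{+,-\}^n$ put $\iota^\varepsilon=\iota^{\varepsilon_1}_{t_1}\otimes\dots\otimes\iota^{\varepsilon_n}_{t_n}$. Two such isometries can be written over a common partition, so again $(\iota^\varepsilon)^*\iota^\delta=(\iota^{-\varepsilon})^*\iota^{-\delta}$. By \eqref{eq:join}, the rule $\iota^\varepsilon x\mapsto\iota^{-\varepsilon}x$ extends to a unitary $\theta_t$ of $(\cH[\K]\vee\K[\cH])_t$. The family $\theta$ is multiplicative and has the stated properties.
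\end{proof}

\begin{proposition}\label{prop:diamond}
Let $\cH$ and $\K$ commute. Then $\cL\mapsto\cL\vee\K$ is an order isomorphism from $[\cH\wedge\K,\cH]$ onto $[\K,\cH\vee\K]$. If $\cL\subseteq\cL'$ lie in the first interval, then $\cL'$ commutes with $\cL\vee\K$, and $\cL'\wedge(\cL\vee\K)=\cL$.
\end{proposition}

\begin{proof}
Put $\G=\cH\wedge\K$. Since $\K[\cL']\subseteq\K[\cH]=\G\subseteq\cL'$, the system $\cL'$ commutes with $\K$. So the last assertion follows from Proposition~\ref{prop:rules}(c). For $\cL'=\cH$ it shows that $\J\mapsto\J\wedge\cH$ is a left inverse of our map.

Now let $\J\in[\K,\cH\vee\K]$. It suffices to show that $\J$ commutes with $\cH$, for then (c) gives $\J=(\J\wedge\cH)\vee\K$. Take $x\in\cH_t$ and $y=\pr^\J_tx$. As $\J$ contains $\K$ and $\G$, we have for every interval $I$
\[
\pr^\K_Iy=\pr^\J_t\pr^\K_Ix=\pr^\J_t\pr^\G_Ix=\pr^\G_Iy .
\]
The projection onto the span in \eqref{eq:join} for a fixed partition into intervals $I$ is $\prod_I(\pr^\cH_I+\pr^\K_I-\pr^\G_I)$. All the projections in this expression commute, so it maps $y$ to $\prod_I\pr^\cH_Iy=\pr^\cH_ty$. Since $y\in(\cH\vee\K)_t$, refining the partition yields $y=\pr^\cH_ty$. Thus $\J[\cH]\subseteq\cH$.
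\end{proof}

\section{Inclusions and random sets}

Let $\C_{[0,t]}$ be the standard Borel space of closed subsets of $[0,t]$. By a \emph{stationary factorising measure type} $\M$ we mean a family of equivalence classes $\M_t$ of probability measures on $\C_{[0,t]}$ such that $\M_{s+t}$ is the image of $\M_s\otimes\M_t$ under $(Z,Z')\mapsto Z\cup(Z'+s)$. We exclude the case $Z=[0,t]$ a.s. Then each fixed point is almost surely missed by $Z$ \cite[Corollary 4.2]{Lie09}, and $Z=\emptyset$ has positive probability. The spaces $L^2(\M_t)$ form an Arveson system $\E^\M$ with a unit $u$ supported by $\{\emptyset\}$ \cite[Proposition 4.3]{Lie09}.

\begin{theorem}[{\cite[Theorems 3.16, 3.22, Corollary 6.2]{Lie09}}]
Let $0\ne\G\subseteq\cH$ be Arveson systems. For each $t$ there is a unique projection valued measure on $\C_{[0,t]}$, acting on $\cH_t$, which gives $\{Z:Z\cap I=\emptyset\}$ the value $\pr^\G_I$ for all closed intervals $I$. Its null sets define a stationary factorising measure type $\M(\G,\cH)$.
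\end{theorem}

\begin{proposition}\label{prop:sametype}
If $\cH,\K\ne0$ commute, then $\cH\wedge\K\neq0$ and
\[
\M(\cH\wedge\K,\cH)=\M(\K,\cH\vee\K).
\]
\end{proposition}

\begin{proof}
The meet is nonzero by Proposition~\ref{prop:rules}(a),(b). Let $Q$ be the projection valued measure of $\K$ on $(\cH\vee\K)_t$. The subspace $\cH_t$ reduces $Q$, and there $Q$ is the measure of $\cH\wedge\K$. So we have to show that $Q(B)\cH_t=0$ implies $Q(B)=0$.

Consider $x=x_1\otimes\dots\otimes x_n$ with unit vectors $x_i$ from $\cH_{t_i}$ or $\K_{t_i}$. Replace each factor of the second kind by a unit vector of $(\cH\wedge\K)_{t_i}$. This gives $\tilde x\in\cH_t$. Every finite product of projections $\pr^\K_I$ has the same expectation in $x$ and $\tilde x$. Hence so does $Q(B)$, and $Q(B)x=0$. The vectors $x$ are total by \eqref{eq:join}.
\end{proof}

\begin{definition}
An inclusion $\G\subsetneq\cH$ is \emph{simple} if no subsystem lies strictly between $\G$ and $\cH$. A system $\cH$ is \emph{minimal} if $0\subsetneq\cH$ is simple.

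Let $\M$ be a stationary factorising measure type which is not concentrated on $\emptyset$. It is \emph{perfect} if $Z$ almost surely has no isolated points. It is \emph{simple} if, up to null sets, the only Borel functions $f_t:\C_{[0,t]}\to\{0,1\}$ with
\begin{equation}\label{eq:mult}
f_t(\emptyset)=1,\qquad f_{s+t}(Z\cup(Z'+s))=f_s(Z)f_t(Z')\quad(\M_s\otimes\M_t\text{-a.s.})
\end{equation}
for all $s,t>0$ are $f=1$ and $f=1_{\{\emptyset\}}$.
\end{definition}

\begin{proposition}\label{prop:simple}
The measure type of a simple inclusion $0\ne\G\subsetneq\cH$ is simple. A simple measure type is either perfect or that of the Poisson process.
\end{proposition}

\begin{proof}
If $f$ satisfies \eqref{eq:mult}, the spectral projections of the sets $\{f_t=1\}$ define a subsystem between $\G$ and $\cH$. This proves the first claim.

For the second, let $f$ be the indicator of the finite sets. If $f=1_{\{\emptyset\}}$ a.s., then almost surely no rational interval contains exactly one point of $Z$, so $\M$ is perfect. Otherwise $Z$ is a.s.\ finite. Then singletons have positive probability, and by stationarity their position has a law equivalent to Lebesgue measure. Factorisation over dyadic partitions gives the Lebesgue class on $k$-point sets for every $k$.
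\end{proof}

In $\E^\M_t$ the projections $\pr^u_I$ generate a maximal abelian algebra. Hence the subsystems in $[u,\E^\M]$ are precisely the solutions of \eqref{eq:mult}, and $\M$ is simple if and only if $u\subsetneq\E^\M$ is. The Poisson type is simple, since its system has type $\mathrm I_1$.

\section{The composition factors do not depend on the chain}\label{sec:schreier}

\begin{definition}
\emph{Similarity} is the smallest equivalence relation $\sim$ on inclusions of Arveson systems such that
\begin{itemize}
\item[(i)] $(\G\subseteq\cH)\sim(\theta\G\subseteq\theta\cH)$ for every isomorphism $\theta$ defined on $\cH$, and
\item[(ii)] $(\cH\wedge\K\subseteq\cH)\sim(\K\subseteq\cH\vee\K)$ for commuting subsystems $\cH,\K$ of any Arveson system.
\end{itemize}
The \emph{steps} of a finite chain $\cH^0\subseteq\dots\subseteq\cH^m$ are the inclusions $\cH^{i-1}\subseteq\cH^i$. Two finite chains are \emph{equivalent} if their proper steps can be matched bijectively so that matched steps are similar.
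\end{definition}

\begin{proposition}\label{prop:similar}
Let $(\G\subseteq\cH)\sim(\G'\subseteq\cH')$.
\begin{itemize}
\item[(a)] There is an order isomorphism from $[\G,\cH]$ onto $[\G',\cH']$ which carries each inclusion to a similar one. Hence, if two chains are equivalent, every refinement of one is equivalent to a refinement of the other.
\item[(b)] Suppose $\G\ne\cH$. Then either $\G=\G'=0$ and $\cH\cong\cH'$, or $\G,\G'\ne0$ and $\M(\G,\cH)=\M(\G',\cH')$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to check (i) and (ii), and (i) is clear. For (ii), Proposition~\ref{prop:diamond} gives (a), because the inclusions $\cL\subseteq\cL'$ and $\cL\vee\K\subseteq\cL'\vee\K$ come from the commuting pair $\cL'$, $\cL\vee\K$. Proposition~\ref{prop:sametype} gives (b) when both members of the commuting pair are nonzero. If one of them is zero, the two inclusions are equal or are both improper.
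\end{proof}

The following takes the place of the Zassenhaus lemma.

\begin{proposition}\label{prop:zassenhaus}
Let $\cH,\K\in[\G,\F]$ and $\R=\cH[\K]\vee\K[\cH]$. Then the chains
\begin{align}
&\G\subseteq\cH[\K]\subseteq\cH\subseteq\cH\vee\R\subseteq\cH\vee\K\subseteq\F,\label{eq:chainH}\\
&\G\subseteq\K[\cH]\subseteq\K\subseteq\K\vee\R\subseteq\cH\vee\K\subseteq\F\label{eq:chainK}
\end{align}
are equivalent. The steps $1,2,3,4,5$ of \eqref{eq:chainH} are similar to the steps $1,4,3,2,5$ of \eqref{eq:chainK}.
\end{proposition}

\begin{proof}
The automorphism of $\R$ from Proposition~\ref{prop:reflection} fixes $\G$. So it matches the first steps, and it also gives $(\cH[\K]\subseteq\R)\sim(\K[\cH]\subseteq\R)$.

By Proposition~\ref{prop:rules}(a),(d),
\[
\cH[\R]=\cH[\K\vee\R]=\cH[\K]\subseteq\R .
\]
Thus $\cH$ commutes with $\R$ and with $\K\vee\R$, and both meets equal $\cH[\K]$. Now (ii) gives
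\[
(\cH[\K]\subseteq\R)\sim(\cH\subseteq\cH\vee\R),\qquad(\cH[\K]\subseteq\cH)\sim(\K\vee\R\subseteq\cH\vee\K).
\]
The same holds with $\cH$ and $\K$ exchanged. This matches the steps $2$, $3$ and $4$. The fifth steps are equal.
\end{proof}

\begin{theorem}\label{th:schreier}
In any Arveson system, two finite chains of subsystems with the same ends have equivalent refinements.
\end{theorem}

\begin{proof}
We first claim: \emph{if $c$ is a chain from $\G$ to $\F$ and $\K\in[\G,\F]$, then some refinement of $c$ is equivalent to a chain from $\G$ to $\F$ which passes through $\K$.}

We use induction on the number of steps of $c$. If there is one step, insert $\K$. Otherwise let $\cH\subseteq\F$ be the last step of $c$. By induction, the part of $c$ from $\G$ to $\cH$ has a refinement equivalent to a chain from $\G$ to $\cH$ through $\cH[\K]$. Continue both of these chains by the last three steps of \eqref{eq:chainH}. We obtain a refinement of $c$ which is equivalent to a refinement of \eqref{eq:chainH}. By Propositions~\ref{prop:zassenhaus} and \ref{prop:similar}(a), it is equivalent to a refinement of \eqref{eq:chainK}. This proves the claim.

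Now let $c,d$ be chains from $\G$ to $\F$. We use induction on the number of steps of $d$, for all $c$ at once. If $d$ has one step, then $c$ refines it. Otherwise let $d$ consist of a chain $d_0$ from $\G$ to $\K$ and the step $\K\subseteq\F$. By the claim, a refinement of $c$ is equivalent to a concatenation $ab$, where $a$ runs from $\G$ to $\K$ and $b$ from $\K$ to $\F$. By induction, $a$ and $d_0$ have equivalent refinements $a'$ and $d_0'$. Then $d_0'b$ refines $d$ and is equivalent to $a'b$. By Proposition~\ref{prop:similar}(a), $a'b$ is equivalent to a refinement of $c$.
\end{proof}

\begin{theorem}\label{th:JH}
Suppose $[\G,\F]$ contains a finite maximal chain. Then all its chains are finite, and all its maximal chains are equivalent.

In particular, let $0\subsetneq\E^0\subsetneq\dots\subsetneq\E^n=\E$ and $0\subsetneq\F^0\subsetneq\dots\subsetneq\F^m=\E$ be maximal chains. Then $m=n$, $\E^0\cong\F^0$, and there is a permutation $\pi$ with
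\[
\M(\E^{i-1},\E^i)=\M(\F^{\pi(i)-1},\F^{\pi(i)})\qquad(1\le i\le n).
\]
All these measure types are simple.
\end{theorem}

\begin{proof}
A refinement of a maximal chain only repeats terms. So by Theorem~\ref{th:schreier}, every finite chain from $\G$ to $\F$ has a refinement equivalent to the given maximal one. This bounds the number of its proper steps and proves the first part. The second follows from Propositions~\ref{prop:similar}(b) and \ref{prop:simple}.
\end{proof}

In the second situation we say that $\E$ has \emph{finite depth}. We call $\ell(\E)=n$ its \emph{length}, and $\E^0$ and the $n$ measure types its \emph{composition factors}. More generally, let $\ell(\G,\F)\le\infty$ be the supremum of the numbers of proper steps of chains from $\G$ to $\F$.

The spatial product of two systems with normalised units $u,v$ is
\[
\E\otimes_{\mathcal U}\F=(\E\otimes v)\vee(u\otimes\F)\subseteq\E\otimes\F .
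\]
It is the Arveson system of the Powers sum \cite{Pow04}, and it does not depend on $u,v$, see \cite[Theorem 6.1]{Lie14}.

\begin{corollary}\label{cor:additive}
For all $\G\subseteq\cH\subseteq\F$ we have $\ell(\G,\F)=\ell(\G,\cH)+\ell(\cH,\F)$.

Let $\E,\F$ be spatial and of finite depth. Then $\ell(\E)$ is at least the index of $\E$, with equality exactly in type $\mathrm I$. The list of measure types of $\E\otimes_{\mathcal U}\F$ is the concatenation of those of $\E$ and $\F$. In particular,
\[
\ell(\E\otimes_{\mathcal U}\F)=\ell(\E)+\ell(\F).
\]
\end{corollary}

\begin{proof}
If a term on the right of the first formula is infinite, so is the left side. Otherwise concatenate two maximal chains. The type I part $\E^{\mathrm I}$ satisfies $\ell(u,\E^{\mathrm I})=\operatorname{ind}\E$, so $\ell(\E)=\operatorname{ind}\E+\ell(\E^{\mathrm I},\E)$. Finally, $\E\otimes v$ and $u\otimes\F$ commute and have the meet $u\otimes v$. Hence $(\E\otimes v\subseteq\E\otimes_{\mathcal U}\F)\sim(v\subseteq\F)$.
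\end{proof}

\section{Finite depth leaves finitely many isomorphism classes}

\begin{theorem}\label{th:2n}
An Arveson system of length $n$ has at most $2^n$ nonzero subsystems up to isomorphism.
\end{theorem}

\begin{proof}
Call a nonempty set $\Phi\subseteq\Sub(\E)\setminus\{0\}$ \emph{admissible} if it is closed upwards and contains $\cH[\K]$ whenever it contains $\cH$ and $\K$. Two members are \emph{linked} if they are joined by a finite sequence in $\Phi$ whose neighbouring terms are in generic position. Linked systems are isomorphic by Proposition~\ref{prop:reflection}, and $\Sub(\E)\setminus\{0\}$ is admissible. So it is enough to show, by induction on $n=\ell(\E)$, that every admissible set has at most $2^n$ classes of linked systems.

This is clear for $\Phi=\{\E\}$, and thus for $n=0$. Otherwise $\Phi$ contains a maximal proper subsystem $\K$, and $\ell(\K)=n-1$ by Theorem~\ref{th:JH}. Put
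\[
\Phi_0=\Phi\cap\Sub(\K),\qquad\Phi_1=\{\cH\in\Phi:\cH\text{ commutes with }\K,\ \cH\vee\K=\E\}.
\]
The set $\Phi_0$ is admissible in $\Sub(\K)$. If $\cH\in\Phi$ lies in neither set, it does not commute with $\K$, so $\cH[\K]\not\subseteq\K$. Then $\K\vee\R=\E$ in Proposition~\ref{prop:zassenhaus}. The fourth step of \eqref{eq:chainK} is improper, and therefore $\cH=\cH[\K]$. So $\cH$ is in generic position with $\K[\cH]\in\Phi_0$. By induction, $\Phi\setminus\Phi_1$ meets at most $2^{n-1}$ classes.

To treat $\Phi_1$, consider $\Psi=\{\cH\wedge\K:\cH\in\Phi_1\}$. It contains $\K$ and does not contain $0$. Let $\cH\in\Phi_1$ and $\cH\wedge\K\subseteq\cL\subseteq\K$. By Proposition~\ref{prop:rules}(c), $\cH\vee\cL\in\Phi_1$ and $(\cH\vee\cL)\wedge\K=\cL$. So $\Psi$ is closed upwards in $\Sub(\K)$.

Next let $\cH,\cH'\in\Phi_1$, and put $\cL=\cH\wedge\K$, $\cL'=\cH'\wedge\K$ and $\J=\cH[\cH']$. Since $\pr^\K$ commutes with $\pr^\cH$ and $\pr^{\cH'}$,
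\begin{equation}\label{eq:lift}
\K[\J]=\cL[\cL']\subseteq\J,\qquad\cH=\cH[\cH'\vee\K]=\J\vee\cL .
\end{equation}
Thus $\J$ commutes with $\K$, $\J\wedge\K=\cL[\cL']$ and $\J\vee\K=\E$. This shows $\cL[\cL']\in\Psi$, so $\Psi$ is admissible.

If $\cL$ and $\cL'$ are in generic position, for instance equal, then \eqref{eq:lift} gives $\cH=\J$. By symmetry, $\cH$ and $\cH'$ are in generic position. So links in $\Psi$ lift to links in $\Phi_1$. By induction, $\Phi_1$ meets at most $2^{n-1}$ classes as well.
\end{proof}

The bound is sharp, see Example~\ref{ex:square}.

\section{Subsystems commute or come in a continuum}

Let $0\ne\G\subseteq\E$. Denote by $N_t$ the number of points of the random set of $\G$, an observable on $\E_t$ with values in $\{0,1,\dots,\infty\}$. Since fixed points are not hit, $N_{s+t}=N_s\otimes\unit+\unit\otimes N_t$, and for $0<r<1$
\begin{equation}\label{eq:count}
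r^{N_t}=\operatorname*{s-lim}_{k\to\infty}\bigl(r\unit+(1-r)\pr^\G_{t/2^k}\bigr)^{\otimes2^k},
\end{equation}
where $r^\infty=0$. The spectral subspaces $\{N_t<\infty\}$ form a subsystem $\check\G\supseteq\G$, the \emph{cluster} of $\G$ \cite{BLM18,Muk15}. The cluster of a unit contains every other unit \cite[Proposition 3.33]{Lie09}. We extend this fact to arbitrary subsystems.

\begin{proposition}\label{prop:cluster}
For every $\cH\in\Sub(\E)$ we have $\cH[\G]\subseteq\check\G$. If $\check\G=\G$, in particular if $\M(\G,\E)$ is perfect, then $\G$ commutes with every subsystem of $\E$.
\end{proposition}

\begin{proof}
The positive contractions $C_t=\pr^\G_t\pr^\cH_t\pr^\G_t$ satisfy $C_{s+t}=C_s\otimes C_t$. The inequality between the arithmetic and geometric means gives
\[
\pr^\G_s\pr^\cH_s\bigl(r\unit+(1-r)\pr^\G_s\bigr)\pr^\cH_s\pr^\G_s=rC_s+(1-r)C_s^2\ge C_s^{2-r}.
\]
Let $x\in\G_t$ and $y=\pr^\cH_tx$. Taking tensor powers and using \eqref{eq:count}, we get
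\[
\langle y,r^{N_t}y\rangle\ge\langle x,C_t^{2-r}x\rangle .
\]
As $r\uparrow1$, the left side tends to $\|\pr^{\check\G}_ty\|^2$ and the right side to $\langle x,C_tx\rangle=\|y\|^2$. Hence $y\in\check\G_t$. The rest follows from Proposition~\ref{prop:rules}(b).
\end{proof}

\begin{theorem}\label{th:dichotomy}
If $\G,\cH\in\Sub(\E)$ do not commute, then $\G\vee\cH$ has continuum many subsystems isomorphic to $\G[\cH]$.

The lattice $\Sub(\E)$ is distributive if and only if all subsystems of $\E$ commute. In particular, it is distributive whenever it has fewer than continuum many elements.
\end{theorem}

\begin{proof}
If all subsystems commute, Proposition~\ref{prop:rules}(c) is the distributive law.

Suppose $\G$ and $\cH$ do not commute, and put $\cL=\cH[\G]\subseteq\check\G$. For $|z|=1$ the operators $z^{N_t}$ form an automorphism $z^N$ of $\check\G$. Their average over the circle is $\pr^\G_t$. If all of them left $\cL$ invariant, we would have $\G[\cH]=\G[\cL]\subseteq\cL\subseteq\cH$, and $\G,\cH$ would commute. So the stabiliser of $\cL$ is a proper closed subgroup of the circle, hence finite. Thus there are continuum many different systems $z^N\cL$. They are isomorphic to $\G[\cH]$ by Proposition~\ref{prop:reflection}.

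The projection onto $(\cL\vee\G)_t$ commutes with all $\pr^\G_I$, hence with $z^{N_t}$. Also, $z^N$ is the identity on $\G$. Therefore
\[
(z^N\cL)\vee\G=\cL\vee\G\subseteq\G\vee\cH,\qquad(z^N\cL)\wedge\G=\cL\wedge\G .
\]
In a distributive lattice this would force $z^N\cL=\cL$ for all $z$.
\end{proof}

\begin{corollary}\label{cor:generic}
If $\G\ne\cH$ are in generic position, then $\G\vee\cH$ contains continuum many copies of $\G$. This applies to any two different minimal subsystems.
\end{corollary}

\begin{proof}
Commuting systems in generic position are equal. Minimal subsystems are in generic position by Proposition~\ref{prop:rules}(a).
\end{proof}

\begin{corollary}
If $\E$ has finite depth and no Poisson composition factor, then $\Sub(\E)$ is finite.
\end{corollary}

\begin{proof}
If $\check\G\ne\G$ for some $\G\neq0$, there is a simple inclusion $\G\subsetneq\cH$ with $\cH\subseteq\check\G$. Its random set is finite, so its measure type is Poisson. By Theorem~\ref{th:JH} it would be a composition factor. Hence all subsystems commute by Proposition~\ref{prop:cluster}. A distributive lattice of finite height is finite.
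\end{proof}

\section{From composition factors to Arveson systems}\label{sec:construction}

Let $\E\ne0$ be an Arveson system, $\M$ a simple measure type and $(\xi_x)_{x>0}$ a measurable section of unit vectors $\xi_x\in\E_x$. The \emph{gaps} of $Z\in\C_{[0,t]}$ are the components $J$ of $[0,t]\setminus Z$. Form the tensor products with reference vectors
\[
H^t_Z=\bigotimes_{J\text{ gap of }Z}(\E_{|J|},\xi_{|J|}).
\]
Enumerating the gaps by their length and position makes this a measurable family, and $H^t_\emptyset=\E_t$.

If $s\notin Z\in\C_{[0,s]}$ and $0\notin Z'\in\C_{[0,t]}$, the last gap of $Z$ and the first gap of $Z'$ merge in $Z\cup(Z'+s)$. The product of $\E$ on these two factors gives unitaries $H^s_Z\otimes H^t_{Z'}\to H^{s+t}_{Z\cup(Z'+s)}$, which are measurable and associative. By \cite[Lemma 6.6]{Lie09}, for any such family the direct integrals
\[
\F_t=\int^\oplus\M_t(\mathrm dZ)\,H^t_Z
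\]
form an Arveson system. Here different measures in $\M_t$ are identified through the square roots of their densities.

The fibres over $\emptyset$ form a copy of $\E$ in $\F$. For $a\in\B(\E_{|I|})$, extended by zero to $\F_{|I|}$, the operator $a_I$ is decomposable. On $H^t_Z$ it vanishes if $Z$ meets $I$. Otherwise it acts on the factor of the gap which contains $I$. In particular, $\pr^\E_I$ is multiplication by $1_{\{Z\cap I=\emptyset\}}$, so $\M(\E,\F)=\M$.

\begin{proposition}\label{prop:step}
The inclusion $\E\subsetneq\F$ is simple.
\end{proposition}

\begin{proof}
Let $\E\subseteq\cH\subseteq\F$. Then $\pr^\cH_t$ commutes with every $a_I$, $a\in\B(\E_{|I|})$. The projections $\pr^\E_I$ generate the diagonal algebra, so $\pr^\cH_t$ is decomposable.

Let $I$ run through the rational intervals and $a$ through countable strongly dense subsets of the unit balls. By (C2), the fibres of the operators $a_I$ at $Z$ generate $\B(\E_{|J|})$ for each gap $J$. So they act irreducibly on $H^t_Z$. It follows that $\pr^\cH_t$ is multiplication by a function $f_t:\C_{[0,t]}\to\{0,1\}$. These functions satisfy \eqref{eq:mult}. Since $\M$ is simple, $\cH$ is $\E$ or $\F$.
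\end{proof}

The reference vectors control the rest of the lattice. With a suitable choice we obtain the doubling of an interval, an operation introduced by \textsc{Day} \cite{Day70}.

\begin{proposition}\label{prop:doubling}
Let $\Sub(\E)$ be finite, $0\ne\G\subseteq\E$, and let $\M$ be simple and perfect. Then $\xi$ can be chosen so that
\[
\Sub(\F)\cong\bigl(\Sub(\E)\times\{0\}\bigr)\cup\bigl([\G,\E]\times\{1\}\bigr),
\]
with the product order.
\end{proposition}

\begin{proof}
Let $\cL^1,\dots,\cL^k$ be the proper subsystems of $\G$, including $0$. Choose measurable sections of unit vectors $\eta^j_x\in\G_x\ominus\cL^j_x$ and put
\[
\xi_x=\eta^1_{x/k}\otimes\dots\otimes\eta^k_{x/k}\in\G_x .
\]
This vector is orthogonal to every $\cL^j_x$. By Theorem~\ref{th:dichotomy}, each $\cL\in\Sub(\E)$ commutes with $\G$. Hence
\begin{equation}\label{eq:xi}
\pr^\cL_x\xi_x=\pr^{\cL\wedge\G}_x\xi_x=
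\begin{cases}\xi_x&\text{if }\cL\supseteq\G,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $\cL\in[\G,\E]$ we can carry out the construction of $\F$ with $\cL$ in place of $\E$. This gives a subsystem $\tilde\cL\subseteq\F$, increasing in $\cL$, with $\tilde\cL\not\subseteq\E$ and $\tilde\cL\wedge\E=\cL$. It remains to show that every subsystem $\cH\not\subseteq\E$ of $\F$ has this form.

By Proposition~\ref{prop:cluster}, $\E$ commutes with every subsystem of $\F$. So $\cL=\cH\wedge\E$ is nonzero, and $\pr^\E_Iy=\pr^\cL_Iy$ for all $y\in\cH_t$. For almost every $Z$, the vector $y(Z)$ is therefore fixed by $\pr^\cL_I$ for all rational intervals $I$ disjoint from $Z$. By (C1) it is fixed, for each gap $J$, by the projection $\pr^\cL_{|J|}$ on the factor belonging to $J$.

Almost every nonempty $Z$ has infinitely many gaps, since it has no isolated points and contains no rational number. If $\cL\not\supseteq\G$, then by \eqref{eq:xi} the product of these infinitely many projections is $0$. This would give $y(Z)=0$ for $Z\ne\emptyset$, that is, $\cH\subseteq\E$.

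So $\cL\supseteq\G$. Now the product projects onto the fibre of $\tilde\cL$, whence $\cH\subseteq\tilde\cL$. By Proposition~\ref{prop:step}, $\cH\vee\E=\F$. Proposition~\ref{prop:rules}(c) yields
\[
\tilde\cL=\tilde\cL\wedge(\cH\vee\E)=\cH\vee\cL=\cH.\qedhere
\]
\end{proof}

For a finite ordered set $P$, let $\mathscr D(P)$ be the lattice of its downward closed subsets.

\begin{theorem}\label{th:range}
Let $\E^0$ be a minimal Arveson system and $(\M^p)_{p\in P}$ a finite family of simple measure types. Then there is an Arveson system $\E$ with exactly these composition factors.

If all $\M^p$ are perfect, then for any partial order on $P$ we can choose $\E$ such that $\Sub(\E)\setminus\{0\}\cong\mathscr D(P)$.
\end{theorem}

\begin{proof}
For the first part apply Proposition~\ref{prop:step} repeatedly.

For the second we use induction on $|P|$, starting with $\E^0$. Let $q$ be maximal in $P$, and put $P'=P\setminus\{q\}$ and $D_q=\{p:p<q\}$. The members of $\mathscr D(P)$ are the sets $D\in\mathscr D(P')$ and the sets $D\cup\{q\}$ with $D_q\subseteq D\in\mathscr D(P')$. Apply Proposition~\ref{prop:doubling} to the system for $P'$, to its subsystem corresponding to $D_q$, and to $\M^q$.
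\end{proof}

\section{Bessel zeros and the finite lattices}

We still need one perfect simple measure type. For $0<d<2$ let $\M^{(d)}$ be the measure type of the zero set of a Bessel process of dimension $d$, started at a positive point. It is stationary factorising and perfect \cite{Tsi00}. The first zero has a positive density. From there on, the zero set is the closed range of a stable subordinator of index $\alpha=1-d/2$, and its Hausdorff dimension is $\alpha$ \cite{Ber99}. Write $\E^{(d)}$ for the Arveson system of $\M^{(d)}$.

The next statement is equivalent to the primitivity of $\E^{(d)}$, which is \cite[Theorem 8.1]{Lie14}. We give an independent proof.

\begin{proposition}\label{prop:bessel}
The measure type $\M^{(d)}$ is simple.
\end{proposition}

\begin{proof}
Let $\nu(\mathrm dx)=\alpha x^{-1-\alpha}\mathrm dx$ be the L\'evy measure and $\mathbb P^l$ the law of the subordinator path on $[0,l]$. Put $m=\int_0^\infty\mathbb P^l\,\mathrm dl$, and denote the closed range of a path $w$ by $R(w)$. Apply the compensation formula to the jump across $t$. It shows that on nonempty sets $\M^{(d)}_t$ is the class of $a+R(w)$ under $\mathrm da\,m(\mathrm dw)$, restricted to $a+R(w)\subset(0,t)$.

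Write $wxw'$ for the path consisting of $w$, a jump of size $x$, and $w'$. By the Mecke formula, a property of triples $(w,x,w')$ holds $m\otimes\nu\otimes m$-a.e.\ if and only if, for $m$-a.e.\ path, it holds for the decompositions at all of its jumps.

Let $(f_t)$ satisfy \eqref{eq:mult}. Taking $Z$ or $Z'$ empty shows that $f_t(a+R(w))$ is a.e.\ unchanged if $t$ is increased, or if $t$ and $a$ are increased by the same amount. By Fubini's theorem there is a function $F$ with $f_t(a+R(w))=F(w)$ a.e., for every $t$. Then \eqref{eq:mult} for rational $s,t$ gives
\begin{equation}\label{eq:F}
F(wxw')=F(w)F(w')\qquad(m\otimes\nu\otimes m\text{-a.e.}).
\end{equation}
Iterating, we find a set $\Omega$ of full $m$-measure with the following property. If a path in $\Omega$ is cut at any finite set of its jumps, its value of $F$ is the product of the values of the pieces. So $F$ agrees on two paths in $\Omega$ which have the same duration and jump times and differ in only finitely many jump sizes.

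Under $\mathbb P^l$ the jumps can be realised with sizes $((e_1+\dots+e_k)/l)^{-1/\alpha}$ at the times $lU_k$, $k\ge1$. Here the $e_k$ are standard exponential, the $U_k$ are uniform on $[0,1]$, and all are independent. A finite permutation of the pairs $(e_k,U_k)$ preserves the set of jump times and changes only finitely many sizes. By the Hewitt--Savage law, for almost every $l$ the function $F$ is $\mathbb P^l$-a.s.\ equal to a constant $g(l)\in\{0,1\}$.

By \eqref{eq:F}, $g(l+l')=g(l)g(l')$ almost everywhere. Suppose $\int_0^bg>0$ for some $b$. Then $g(l)=\int_l^{l+b}g\big/\int_0^bg$ a.e. The right side is continuous and $g$ takes only the values $0$ and $1$, so $g=1$ a.e. Thus $g$ is a.e.\ constant, and $f=1$ or $f=1_{\{\emptyset\}}$.
\end{proof}

\begin{theorem}\label{th:finite}
A finite lattice is isomorphic to $\Sub(\E)$ for some Arveson system $\E\ne0$ if and only if it is distributive and has exactly one atom. If such a lattice has more than two elements, $\E$ can be chosen of type $\mathrm{II}_0$.
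\end{theorem}

\begin{proof}
If $\Sub(\E)$ is finite, it is distributive and all subsystems commute, by Theorem~\ref{th:dichotomy}. Then two nonzero subsystems have a nonzero meet, so there is only one atom.

Conversely, the nonzero elements of a lattice with these properties form a finite distributive lattice. By Birkhoff's theorem this is $\mathscr D(P)$ for some $P$. Apply Theorem~\ref{th:range} with the trivial system as $\E^0$ and $\M^p=\M^{(1)}$ for all $p$. The result has exactly one subsystem with one-dimensional fibres. So it is of type $\mathrm{II}_0$ unless $P$ is empty.
\end{proof}

We close with the question at the end of \cite{Lie14}. It asks whether two different isomorphic subsystems imply the existence of a family of different copies parametrised by the complex projective line. Corollary~\ref{cor:generic} provides a continuum of copies when the two are in generic position. In general there need not even be a third copy.

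\begin{example}\label{ex:square}
Let $\E$ and $\F$ have normalised units $u,v$ such that $\M(u,\E)$ and $\M(v,\F)$ are perfect. In $\E\otimes_{\mathcal U}\F$, the subsystems $\E\otimes v$ and $u\otimes\F$ have the measure types $\M(v,\F)$ and $\M(u,\E)$, by Proposition~\ref{prop:sametype}. By Proposition~\ref{prop:cluster} they commute with every subsystem $\cL$. Hence
\[
\cL=\bigl(\cL\wedge(\E\otimes v)\bigr)\vee\bigl(\cL\wedge(u\otimes\F)\bigr).
\]
If $\cL\ne0$, both meets are nonzero. They contain $u\otimes v$, since $u$ and $v$ commute with all subsystems of $\E$ and $\F$. With Proposition~\ref{prop:rules}(c) we obtain
\[
\Sub(\E\otimes_{\mathcal U}\F)\setminus\{0\}\cong[u,\E]\times[v,\F].
\]
In particular, $\E^{(d)}\otimes_{\mathcal U}\E^{(d)}$ has exactly five subsystems:
\[
0,\qquad u\otimes u,\qquad\E^{(d)}\otimes u,\qquad u\otimes\E^{(d)},\qquad\E^{(d)}\otimes_{\mathcal U}\E^{(d)}.
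\]
Exactly two of them are isomorphic to $\E^{(d)}$.

For different $d_1,\dots,d_n$, the spatial product of the $\E^{(d_i)}$ has length $n$ by Corollary~\ref{cor:additive}. Its $2^n$ partial products have different composition factors. So the bound in Theorem~\ref{th:2n} is attained.
\end{example}

\begin{remark}
For $1\le d<2$, two independent Bessel zero sets are disjoint, and $\E^{(d)}\otimes_{\mathcal U}\E^{(d)}=\E^{(d)}\otimes\E^{(d)}$ \cite[Theorem 9.1]{Lie14}. So this tensor square has five subsystems, and not the continuum stated in \cite[Theorem 9.4]{Lie14}. The argument given there derives the form which a further subsystem would have to take, but does not show that one exists.
\end{remark}

\begin{remark}
Theorems~\ref{th:dichotomy} and \ref{th:finite} describe all lattices of finite depth which have fewer than continuum many elements. We have not determined the others. Are they all assembled from complex affine and projective geometries?
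\end{remark}

\end{document}
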